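# A pigeonhole proof of the explicit condition for K/2 degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stotz and Bölcskei proved that a constant $K$-user interference channel has $K/2$ degrees of freedom whenever certain monomials in its coefficients are linearly independent over $\mathbb Q$. Their proof, and those of its later extensions, rest on Hochman's theorem on self-similar measures with overlaps. We give a short elementary proof. In place of Hochman's theorem and the theory of information dimension, it uses one fact: fewer than $N$ points leave a gap of length at least $1/N$ in the unit interval.

## 1. The theorem and its history

Fix $K\ge2$ and a real matrix $\mathbf H=(h_{ij})$, known to all terminals. The $K$-user interference channel is

$$Y_i=\sqrt{\mathsf{snr}}\,\sum_{j=1}^K h_{ij}X_j+Z_i,\qquad i=1,\dots,K.$$

The users have independent messages, and receiver $i$ wants the message of transmitter $i$. Every codeword $x$ of length $\ell$ satisfies $\|x\|^2\le \ell$. The noise is i.i.d. across receivers and time. As in [1], a noise sample $Z$ may have any density with $h(Z)>-\infty$ and $H(\lfloor Z\rfloor)<\infty$. Here $H$ is entropy, $h$ is differential entropy, and logarithms are to base 2. Writing $C(\mathsf{snr})$ for the sum capacity, define

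$$\mathsf{DoF}(\mathbf H)=\limsup_{\mathsf{snr}\to\infty}\frac{C(\mathsf{snr})}{\frac12\log\mathsf{snr}}.$$

Let $\check{\mathbf h}$ be the vector of off-diagonal entries of $\mathbf H$. Let $f_1,f_2,\dots$ be all the monomials in $K(K-1)$ variables, including $1$.

**Theorem 1** (Stotz and Bölcskei [1]). *Suppose that*

$(*)$ *for each $i$, the numbers $f_1(\check{\mathbf h}),f_2(\check{\mathbf h}),\dots$ and $h_{ii}f_1(\check{\mathbf h}),h_{ii}f_2(\check{\mathbf h}),\dots$ together form a linearly independent family over $\mathbb Q$.*

*Then $\mathsf{DoF}(\mathbf H)=K/2$.*

### Previous work

Høst-Madsen and Nosratinia [2] proved the upper bound $K/2$ for fully connected Gaussian channels. Cadambe and Jafar [3] attained it for time-varying channels by aligning interference along monomials in the channel gains.

For constant channels, Etkin and Ordentlich [4] attained $K/2$ for rational cross gains and irrational algebraic direct gains, using Roth's theorem. Motahari, Oveis Gharan, Maddah-Ali and Khandani [5] attained it for almost every $\mathbf H$, using a Khintchine–Groshev theorem on manifolds. Wu, Shamai and Verdú [6] recast the problem in terms of information dimension and self-similar inputs.

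Theorem 1 gave an explicit set of full measure. Its proof in [1], and in the journal version [7], combines the framework of [6] with Hochman's theorem [8]. Gül, Stotz, Jafar, Bölcskei and Shamai [9] later weakened the hypothesis needed for achievability. Up to rescaling rows and columns, their condition says that no $h_{ii}$ lies in the field

$$F=\mathbb Q(\check{\mathbf h})\subset\mathbb R$$

generated by the off-diagonal entries. Their proof also uses Hochman's theorem, through [7, Prop. 1].

To my knowledge, every previous proof of Theorem 1 takes this route. The recent preprints [10, 11] on the exact overlaps conjecture give stronger dimension formulas than [8]. Substituting them would still leave the proof resting on a substantial theorem about overlapping self-similar measures.

### What is new

The contribution is an elementary proof. It uses only textbook information theory [12]: basic entropy inequalities, Fano's inequality, and random coding for discrete memoryless channels. It covers the weaker hypothesis of [9] at no extra cost, so we prove the theorem in the following form.

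**Theorem 2.**

*(a) If $h_{ii}\notin F$ for every $i$, then $\displaystyle\liminf_{\mathsf{snr}\to\infty} C(\mathsf{snr})\big/\tfrac12\log\mathsf{snr}\ \ge\ K/2$.*

*(b) If all off-diagonal entries are nonzero, then $C(\mathsf{snr})\le\frac K4\log(1+\mathsf{snr})+O(1)$.*

**Theorem 2 implies Theorem 1.** A linearly independent family does not contain $0$, so $(*)$ gives the hypothesis of (b). Suppose that $h_{ii}=P(\check{\mathbf h})/Q(\check{\mathbf h})$ for rational polynomials $P,Q$. Then $h_{ii}Q(\check{\mathbf h})-P(\check{\mathbf h})=0$ is a nontrivial linear relation, which $(*)$ forbids. So $(*)$ also gives the hypothesis of (a). ∎

The new step is to superpose many layers of one fixed finite alphabet, with weights chosen greedily (Lemma 3). The greedy choice is a real analogue of Varshamov's construction of parity-check matrices [13].

The other ingredients are known, and we prove them in full.

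- The alphabet in Lemma 4 comes from [3, 5], and the growth argument used there is that of [9, Lemma 1].
- The passage from minimum distance to rate is as in [4].
- Part (b), which [1] quotes from [2], follows the standard two-user argument. We write it out to cover the general noise allowed above.

## 2. Achievability

### The weights

**Lemma 3.** *Let $D\subset\mathbb R$ be a set of $q\ge2$ numbers, with $0\in D$. Let $\delta$ be the least absolute value of a nonzero element of $D$. There are $t_1,t_2,\ldots\in[0,1]$ such that, for every $n\geq 1$ and every nonzero $x\in D^n$,*

$$|t_1x_1+\dots+t_nx_n|\ \ge\ \frac{\delta}{2q^{n}}.$$

*Proof.* Suppose that $t_1,\dots,t_{n-1}$ have been chosen. There are fewer than $q^n$ numbers of the form

$$b(x)=-\frac{t_1x_1+\dots+t_{n-1}x_{n-1}}{x_n},\qquad x\in D^n,\ x_n\neq0 .$$

They cut $[0,1]$ into at most $q^n$ intervals. Let $t_n$ be the midpoint of a longest one. If $x_n\ne0$, then

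$$|t_1x_1+\dots+t_nx_n|=|x_n|\,|t_n-b(x)|\ge\frac{\delta}{2q^n}.$$

If $x_n=0$, the claim follows from the case $n-1$. ∎

### The alphabet

For a finite set $A\subset \mathbb R$, let

$$D(A)=\Big\{\sum_{j=1}^K h_{ij}(a_j-a_j')\ :\ 1\le i\le K,\ \ a_j,a_j'\in A\Big\}.$$

These are the possible differences between two noiseless outputs at a receiver when all inputs lie in $A$.

**Lemma 4.** *For every $\varepsilon>0$ there is a finite set $A\subset F$ with $|A|\ge2$ and $|D(A)|\le|A|^{2+\varepsilon}$.*

*Proof.* Consider the integer polynomials that have degree at most $d$ in each variable and coefficients of absolute value at most $(2K)^d$. Let $A_d\subset F$ be the set of their values at $\check{\mathbf h}$.

If all $a_j,a'_j$ lie in $A_d$, then both $a_i-a_i'$ and $\sum_{j\ne i}h_{ij}(a_j-a_j')$ lie in $A_{d+1}$. Indeed, the degree bound rises by at most one, and the coefficient bound by a factor of at most $2(K-1)$. Hence

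$$|D(A_d)|\le K\,|A_{d+1}|^2. \tag{1}$$

Put $L_d=\log|A_d|$. Counting first the constant polynomials and then all the polynomials gives

$$d\le L_d\le (d+1)^{K(K-1)}\log\big(2(2K)^d+1\big).$$

So $L_d$ tends to infinity and is bounded by a polynomial in $d$. It follows that $\liminf L_{d+1}/L_d\le1$, since otherwise $L_d$ would grow exponentially. By (1), $\liminf\, (\log|D(A_d)|)/L_d\le2$. Take $A=A_d$ for a suitable $d\ge1$. ∎

### Proof of Theorem 2(a)

Fix $\varepsilon>0$. Take $A$ from Lemma 4, and put $M=\max_{a\in A}|a|$. The set $D=D(A)$ contains $0$, and it contains a nonzero number because $h_{11}\ne0$. Let $q,\delta,t_1,t_2,\dots$ be as in Lemma 3. None of these depends on $\mathsf{snr}$.

For large $\mathsf{snr}$, let $n$ be the largest integer with $n^2q^n\le\sqrt{\mathsf{snr}}$. As $\mathsf{snr}\to\infty$,

$$n\to\infty\qquad\text{and}\qquad \frac{n\log q}{\frac12\log\mathsf{snr}}\to1. \tag{2}$$

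**Modulation.** In one channel use, transmitter $j$ sends a word $w_j=(w_{j1},\dots,w_{jn})\in A^n$ as the number

$$X_j=\frac1{Mn}\sum_{k=1}^n t_kw_{jk}\in[-1,1].$$

The power constraint therefore holds automatically. Writing $w=(w_1,\dots,w_K)$, receiver $i$ observes $Y_i=s_i(w)+Z_i$, where

$$s_i(w)=\frac{\sqrt{\mathsf{snr}}}{Mn}\sum_{k=1}^nt_k\sum_{j=1}^Kh_{ij}w_{jk}.$$

**Separation.** Let $w,w'$ be any two tuples with $w_i\ne w_i'$, and put

$$x_k=\sum_{j=1}^Kh_{ij}(w_{jk}-w'_{jk})\in D .$$

Choose $k$ with $w_{ik}\ne w'_{ik}$. Then $x_k\neq0$, for otherwise solving the equation $x_k=0$ for $h_{ii}$ would give $h_{ii}\in F$. Lemma 3 now yields

$$|s_i(w)-s_i(w')|\ \ge\ \frac{\sqrt{\mathsf{snr}}}{Mn}\cdot\frac{\delta}{2q^n}\ \ge\ \frac{\delta n}{2M}. \tag{3}$$

**Decoding.** Let the words $W_1,\dots,W_K$ be independent and uniform on $A^n$. Receiver $i$ finds a tuple $w'$ that minimizes $|Y_i-s_i(w')|$, and outputs $\widehat W_i=w_i'$. By (3), its error probability is at most

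$$p_n=\Pr\Big(|Z|\ge\frac{\delta n}{4M}\Big),$$

which tends to $0$. By Fano's inequality,

$$I(W_i;\widehat W_i)\ge(1-p_n)\,n\log|A|-1. \tag{4}$$

**Rates.** The users draw independent random codebooks with i.i.d. uniform letters from $A^n$. Averaged over the other users' codebooks, user $i$ sees the discrete memoryless channel $W_i\to\widehat W_i$. So at any rates $R_i<I(W_i;\widehat W_i)$, the expected sum of the $K$ block error probabilities tends to zero with the block length. Hence $C(\mathsf{snr})\ge\sum_iI(W_i;\widehat W_i)$. By (2), (4) and Lemma 4,

$$\liminf_{\mathsf{snr}\to\infty}\frac{C(\mathsf{snr})}{\frac12\log\mathsf{snr}}\ \ge\ K\,\frac{\log|A|}{\log q}\ \ge\ \frac K{2+\varepsilon}.$$

Let $\varepsilon\to0$. ∎

## 3. The upper bound

We use two simple estimates.

First, let $S,T$ be real random variables whose integer parts have finite entropy. If $c\in\mathbb R$ and $S+cT$ has a density, then

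$$h(S+cT)\le H(\lfloor S+cT\rfloor)\le H(\lfloor S\rfloor)+H(\lfloor T\rfloor)+\log(|c|+3). \tag{5}$$

The left inequality holds because a density on a unit interval has nonpositive differential entropy. The right one holds because $\lfloor S\rfloor$ and $\lfloor T\rfloor$ confine $S+cT$ to an interval of length $1+|c|$. In particular, $h(Z)$ is finite.

Second,

$$H(\lfloor S\rfloor)\le\tfrac12\log\big(4\pi e\,(1+\mathbb E S^2)\big). \tag{6}$$

To see this, add to $\lfloor S\rfloor$ an independent uniform variable on $[0,1)$. The sum has differential entropy $H(\lfloor S\rfloor)$. It lies within $1$ of $S$, so its second moment is at most $2(1+\mathbb ES^2)$. The Gaussian maximum-entropy bound gives (6).

### Proof of Theorem 2(b)

Let $(R_1,\dots,R_K)$ be achievable. It suffices to prove

$$R_1+R_2\le\tfrac12\log(1+\mathsf{snr})+O(1), \tag{7}$$

where $O(1)$ depends only on $\mathbf H$ and the noise law. The same bound then holds for every pair of users, and averaging over the pairs gives (b).

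Take a sequence of codes of length $\ell\to\infty$ that achieves these rates. In this proof, $X_j,Z_j\in\mathbb R^\ell$ denote the random codewords and the noise vectors. Put $c=h_{22}/h_{12}$ and $S=\sqrt{\mathsf{snr}}\,(h_{11}X_1+h_{12}X_2)$, and define

$$U=S+Z_1,\qquad U'=\sqrt{\mathsf{snr}}\,h_{12}X_2+Z_1,\qquad V=\sqrt{\mathsf{snr}}\,h_{22}X_2+Z_2 .$$

The codebooks are finite and $h(Z)$ is finite, so the differential entropies below are finite.

Reveal messages $3,\dots,K$ to both receivers, and reveal message $1$ to receiver 2. After subtracting the known signals, receiver 1 observes $U$ and receiver 2 observes $V$. Fano's inequality and the chain rule give

$$\begin{aligned}\ell(R_1+R_2)-o(\ell)&\le I(X_1;U)+I(X_2;V)\\&\le I(X_1;U)+I(X_2;U')+I(X_2;V\mid U')\\&=I(X_1,X_2;U)+I(X_2;V\mid U').\end{aligned}$$

The last step uses $I(X_2;U')=I(X_2;U\mid X_1)$, which holds by independence.

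For the first term, the power constraint gives $\mathbb E\|S\|^2\le2\ell\,(h_{11}^2+h_{12}^2)\,\mathsf{snr}$. Apply (5) and (6) to each coordinate of $U$. Subadditivity of entropy and concavity of the logarithm then give

$$I(X_1,X_2;U)=h(U)-\ell h(Z)\le\ell\big[\tfrac12\log(1+\mathsf{snr})+O(1)\big].$$

For the second term, note that $V-cU'=Z_2-cZ_1$. Applying (5) to each coordinate gives

$$I(X_2;V\mid U')=h(V\mid U')-\ell h(Z)\le h(Z_2-cZ_1)-\ell h(Z)\le \ell\cdot O(1).$$

Dividing by $\ell$ and letting $\ell\to\infty$ proves (7). ∎

This completes the proof of Theorems 1 and 2.

## 4. Remarks

Neither remark is needed for the proof.

**Why no Diophantine estimate is needed.** Condition $(*)$ gives no quantitative lower bound on the smallest nonzero difference $\delta$. The schemes of [4, 5] enlarge the alphabet as $\mathsf{snr}$ grows, so they must control how fast $\delta$ shrinks. The scheme of [6] stacks layers with weights $r^k$ and keeps them apart by taking $r$ small in terms of $\delta$. It therefore pays for $\delta$ in every layer. In [1], Hochman's theorem removes this cost while keeping the weights geometric.

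The channel does not require geometric weights. Any weights preserve alignment, provided all transmitters use the same ones. With the weights of Lemma 3, each layer costs a factor $q$, and $\delta$ is paid only once.

**Inputs that do not depend on $\mathsf{snr}$.** The proof in [1] also produces self-similar inputs, independent of $\mathsf{snr}$, that approach $K/2$ degrees of freedom. Such inputs can be obtained here by repeating one block of layers.

Keep the notation of Section 2, but now fix $n$. Put

$$\gamma=\frac{\delta}{2q^n},\qquad \Lambda=n\max_{x\in D}|x|,\qquad r=\frac{\gamma}{3\Lambda}\le\frac13 .$$

Up to a constant factor that enforces the power constraint, let

$$X_j=\sum_{u\ge0}r^u\sum_{k=1}^nt_kW_{j,u,k},$$

where the $W_{j,u,k}$ are i.i.d. and uniform on $A$.

A difference of two values of $\sum_jh_{ij}X_j$ has the form $\sum_ur^ue_u$. By Lemma 3, each $e_u$ is either $0$ or satisfies $\gamma\le|e_u|\le\Lambda$. Moreover, $e_u\ne0$ whenever user $i$'s digits differ in block $u$. If they differ in one of the first $N$ blocks, the first nonzero term dominates, and

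$$\Big|\sum_u r^ue_u\Big|\ \ge\ r^N\Big(\gamma-\frac{\Lambda r}{1-r}\Big)\ \ge\ \frac{r^N\gamma}2 .$$

Take the largest $N$ with $Nr^{-N}\le\sqrt{\mathsf{snr}}$. As in Section 2, receiver $i$ recovers its first $N$ blocks with vanishing error probability. Each user thus obtains at least $n\log|A|/\log(1/r)$ degrees of freedom. Since $\log(1/r)=n\log q+O(\log n)$, this tends to $\log|A|/\log q\ge1/(2+\varepsilon)$ as $n\to\infty$.

## References

1. D. Stotz and H. Bölcskei, "Explicit and almost sure conditions for K/2 degrees of freedom," *Proc. IEEE ISIT*, 2014. arXiv:1404.7374.
2. A. Høst-Madsen and A. Nosratinia, "The multiplexing gain of wireless networks," *Proc. IEEE ISIT*, 2005, 2065–2069.
3. V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the K-user interference channel," *IEEE Trans. Inf. Theory* 54 (2008). arXiv:0707.0323.
4. R. H. Etkin and E. Ordentlich, "The degrees-of-freedom of the K-user Gaussian interference channel is discontinuous at rational channel coefficients," *IEEE Trans. Inf. Theory* 55 (2009), 4932–4946.
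5. A. S. Motahari, S. Oveis Gharan, M.-A. Maddah-Ali and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory* 60 (2014). arXiv:0908.2282.
6. Y. Wu, S. Shamai (Shitz) and S. Verdú, "Information dimension and the degrees of freedom of the interference channel," *IEEE Trans. Inf. Theory* 61 (2015), 256–279.
7. D. Stotz and H. Bölcskei, "Characterizing degrees of freedom through additive combinatorics," *IEEE Trans. Inf. Theory* 62 (2016). arXiv:1506.01866.
8. M. Hochman, "On self-similar sets with overlaps and inverse theorems for entropy," *Ann. of Math.* 180 (2014), 773–822.
9. R. Gül, D. Stotz, S. A. Jafar, H. Bölcskei and S. Shamai (Shitz), "Canonical conditions for K/2 degrees of freedom," *IEEE Trans. Inf. Theory* 68 (2022). arXiv:2006.02310.
10. OpenAI, "The entropy-rate dimension formula for self-similar measures on the line," preprint, github.com/openai/math, 2026.
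11. S. Kittle and C. Kogler, "The exact overlaps conjecture for self-similar measures on the real line," arXiv:2610.10511, 2026.
12. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
13. R. R. Varshamov, "Estimate of the number of signals in error correcting codes," *Dokl. Akad. Nauk SSSR* 117 (1957), 739–741.
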